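\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp maximal inequality for functions with one peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos, Montgomery-Smith and Motrunich found the best $L^p$ constant $c_p$ for the centered maximal operator on the line, restricted to nonnegative functions that are convex on each side of a point. We remove the convexity assumption for $1<p\le 6$: the same constant is sharp for all unimodal functions. For $p>6$ we determine the unimodal constant to within $0.3$ percent. For every $p$, the maximal operator over centered intervals that contain a fixed point has norm $c_p$ on all of $L^p$. For $p\ge2$, a function with two peaks can exceed $c_p$.

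\smallskip
\noindent AMS Classification: 42B25
\end{abstract}

\maketitle

\section{Introduction.}

For a locally integrable function $f$ on the line, write
\begin{equation}
(Mf)(x)=\sup_{\delta>0}\frac1{2\delta}\int_{x-\delta}^{x+\delta}|f(y)|\,dy .
\end{equation}
Let $1<p<\infty$ and $p'=p/(p-1)$. The power $|x|^{-1/p}$ is an eigenfunction of $M$, with eigenvalue
\begin{equation}\label{cp}
c_p=\sup_{\sigma>1}h(\sigma),\qquad
h(\sigma)=\frac{(\sigma+1)^{1/p'}+(\sigma-1)^{1/p'}}{2\sigma/p'} .
\end{equation}
A nonnegative function is \emph{peak-shaped} if it is convex on each side of some point. Grafakos, Montgomery-Smith and Motrunich \cite{GMM} proved that $c_p$ is the best constant in the $L^p$ inequality for $M$ on peak-shaped functions. Our purpose is to show that what matters is the single peak, and not the convexity.

Let $\cU$ be the class of \emph{unimodal} functions: those $f\ge0$ which are nondecreasing to the left of some point and nonincreasing to the right of it. They may be unbounded, discontinuous, or constant on intervals. The class $\cU$ contains every peak-shaped function in $L^p$ and every symmetric decreasing function. Denote by $C(p)$ the best constant in
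\begin{equation}
\|Mf\|_{p}\le C(p)\,\|f\|_{p},\qquad f\in\cU\cap L^p(\R).
\end{equation}
Our main result is the following.

\begin{theorem}\label{T1}
If $1<p\le6$, then $C(p)=c_p$. If $p>6$, then
\[
c_p\le C(p)<1.003\,c_p\qquad\text{and}\qquad C(p)^p<c_p^p+\tfrac1{14}.
\]
\end{theorem}

Two further results accompany it. The first holds for every $p$ and makes no assumption on the shape of $f$. Put
\[
(M_0f)(x)=\sup_{\delta\ge|x|}\frac1{2\delta}\int_{x-\delta}^{x+\delta}|f(y)|\,dy,\qquad x\ne0 .
\]

\begin{theorem}\label{T2}
For every $1<p<\infty$, the norm of $M_0$ on $L^p(\R)$ is $c_p$.
\end{theorem}

If $f\ge0$ is convex on each side of $0$, its averages about $x$ are nondecreasing in $\delta$ for $\delta\le|x|$, so $Mf=M_0f$. Thus Theorem \ref{T2} contains the inequality of \cite{GMM} for all $p$. The next result shows that one peak cannot be replaced by two.

\begin{theorem}\label{T3}
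For every $2\le p<\infty$ there is a function $f\in L^p(\R)$, the sum of two peak-shaped functions, such that $\|Mf\|_p>c_p\|f\|_p$.
\end{theorem}

At $p=1$ convexity was already known to be unnecessary. The weak type constant of $M$ on $\cU$ is $1$; see the introduction of \cite{GMM}, which credits Barrionuevo. Aldaz and P\'erez L\'azaro \cite{AP} obtained the same constant for radial decreasing functions in every dimension. For arbitrary functions on the line the weak type constant is $(11+\sqrt{61})/12$, by a theorem of Melas \cite{Me}.

For $p>1$, the lower bound $c_p$ for the norm of $M$ is due to Christ and Grafakos \cite{CG} and to Dror, Ganguli and Strichartz \cite{DGS}. The latter authors conjectured that it is the norm. Madrid \cite{Ma} recently disproved this by showing that the norm is $p'$; see also \cite{CHMNW}, which treats higher dimensions as well. Madrid's examples oscillate on many scales and do not decide the unimodal problem. These results place $C(p)$ between $c_p$ and $p'$. For instance, they give $1.611\ldots\le C(2)\le2$, while Theorem \ref{T1} gives $C(2)=27^{1/4}/\sqrt2=1.611\ldots$.

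We have not been able to decide whether $C(p)=c_p$ for $p>6$. To put the error $\frac1{14}$ in perspective, $c_p^p\to1.508\ldots$ as $p\to\infty$, whereas $(p')^p\to e$. A remark in Section 3 shows what prevents our argument from being exact for large $p$.

The proof in \cite{GMM} is variational and requires the optimal radius to depend smoothly on $x$. This fails for unimodal functions, and we estimate level sets instead. The use of level sets and one-sided maximal functions goes back to Riesz \cite{R}, and it gave the norm of the uncentered operator in \cite{GM}. The parameters $\tau$ and $\beta$ below come from \cite{GMM}. The new point is that the loss caused by intervals which miss the peak is recovered at higher levels.

\section{Preliminary Lemmas.}

Fix $1<p<\infty$. As in \cite[(3.4)]{GMM}, let $\tau\in(1,p)$ be the solution of
\begin{equation}\label{tau}
\Big(\frac{p+\tau}{p-\tau}\Big)^p=\frac{\tau+1}{\tau-1}.
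\end{equation}
It exists and is unique, because on $(1,p)$ the left side increases to $\infty$ and the right side decreases from $\infty$. We set
\begin{equation}\label{par}
\beta=\frac\tau p,\qquad k=(1+\beta)^{1-p},\qquad
E_p=\frac{\tau\,(k-2\beta-\beta^2)_+}{4(1+k)} .
\end{equation}
Note that $1/p<\beta<1$.

\begin{lemma}\label{L1}
We have
\[
h(\tau)^p=\frac{(1+\beta)^{1-p}+(1-\beta)^{1-p}}{2\beta(p-1)}>\frac32 .
\]
\end{lemma}

\begin{proof}
By \eqref{tau} there is $\gamma>0$ with
\[
(\tau-1)^{-1/p}=(1+\beta)\gamma,\qquad(\tau+1)^{-1/p}=(1-\beta)\gamma .
\]
Also
\[
(\tau+1)(1-\beta)+(\tau-1)(1+\beta)=2\tau/p'=2\beta(p-1).
\]
Substitution in \eqref{cp} gives $h(\tau)=\gamma$. Since $(1\pm\beta)^{1-p}=(1\pm\beta)(\tau\mp1)\gamma^p$, the quotient in the lemma equals $\gamma^p$. Finally, with $r=(p-1)\beta$ we have $(1\pm\beta)^{1-p}\ge e^{\mp r}$, so the quotient is at least $\min_{r>0}(\cosh r)/r=1.508\ldots$.
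\end{proof}

\begin{lemma}\label{L2}
If $p\le6$, then $E_p=0$. If $p>6$, then $E_p<\frac1{14}$ and $E_p<\frac p{240}$.
\end{lemma}

\begin{proof}
We first check that $\tau>1.15$ when $p\ge2$. For fixed $r>0$, the power series of $p\log\frac{p+r}{p-r}$ shows that it decreases in $p>r$. At the point $1.15$, the left side of \eqref{tau} is therefore at most $(3.15/0.85)^2<14$, while the right side is $2.15/0.15>14$. This proves the claim.

The equality $E_p=0$ is equivalent to
\begin{equation}\label{cond}
\beta(2+\beta)(1+\beta)^{p-1}\ge1 .
\end{equation}
For $p\le2$ this follows from $\beta>\frac12$. For $2\le p\le6$ it is enough to prove \eqref{cond} with $\beta$ replaced by the smaller number $b=1.15/p$. The logarithm of the left side then becomes
\[
\log b+\log\frac{2+b}{1+b}+1.15\int_0^1\frac{d\theta}{1+\theta b}.
\]
Its derivative in $b$ is at least $1/b-0.5-0.575$, which is positive for $b\le0.575$. So the worst case is $p=6$. There $b(2+b)>0.42$ and $(1+b)^5>2.4$, and \eqref{cond} follows.

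Now let $p>6$, and put $q=e^{-\tau}<\frac13$ and $m=(1+\beta)^{-p}$. Then $q\le m\le k$ and $m\le1/(1+\tau)$. Also $q/m\ge e^{-p\beta^2/2}\ge1-\tau\beta/2$. Hence
\[
k-q=m\beta+(m-q)\le\beta\,\frac{1+\tau/2}{1+\tau}\le\frac34\beta,
\qquad\text{and so}\qquad
E_p\le\frac{\tau\,(q-\frac54\beta)_+}{4(1+q)} .
\]
The function $e^r+1-\frac72r$ has minimum $\frac92-\frac72\log\frac72>0$. This gives $E_p\le\tau/(4e^\tau+4)<\frac1{14}$. Since $\beta(q-\frac54\beta)\le q^2/5$, we also get $E_p/p\le q^2/(20+20q)<\frac1{240}$.
\end{proof}

For the lower bounds we use the averages over intervals of radius $\sigma|x|$, which were studied in \cite{CG}:
\[
(T_\sigma F)(x)=\frac1{2\sigma}\int_{1-\sigma}^{1+\sigma}F(xz)\,dz,\qquad\sigma>1 .
\]
For $F\ge0$ we have $T_\sigma F\le M_0F\le MF$. Define
\[
F_\eps(x)=|x|^{\eps-1/p}(1+|x|)^{-2\eps},\qquad0\le\eps<1/p .
\]
For $\eps>0$ this function is in $L^p$ and is log-convex on each half-line, hence peak-shaped. As $\eps\downarrow0$ it increases to $F_0(x)=|x|^{-1/p}$.

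\begin{lemma}\label{L3}
For each $\sigma>1$ there is a constant $A=A(p,\sigma)$ such that
\[
\|T_\sigma F_\eps\|_p^p\ge h(\sigma)^p\|F_\eps\|_p^p-A\eps,\qquad0<\eps<1/p .
\]
In particular, $C(p)\ge c_p$, and the norm of $M_0$ on $L^p$ is at least $c_p$.
\end{lemma}

\begin{proof}
Let $K(z)=|z|^{-1/p}/(2\sigma)$ on $(1-\sigma,1+\sigma)$, so that $\int K=h(\sigma)$. Write $\xi=\log|x|$, $\zeta=\log|z|$ and $\ell(\xi)=\xi-2\log(1+e^\xi)$. Then $F_\eps(x)=|x|^{-1/p}e^{\eps\ell(\xi)}$. With $\Delta=\ell(\xi+\zeta)-\ell(\xi)$, Jensen's inequality and $e^r\ge1+r$ give
\begin{equation}\label{jensen}
\Big(\frac{T_\sigma F_\eps(x)}{F_\eps(x)}\Big)^p
=\Big(\int Ke^{\eps\Delta}\,dz\Big)^p
\ge h(\sigma)^p+p\eps\,h(\sigma)^{p-1}\int K\Delta\,dz .
\end{equation}
We have $\ell<0$, $|\ell'|\le1$, $\int|\ell''|=2$ and $\int e^{p\eps\ell}\ell'\,d\xi=0$. By Taylor's formula $\int|\Delta-\zeta\ell'(\xi)|\,d\xi\le\zeta^2$, and therefore $\int e^{p\eps\ell}\Delta\,d\xi\ge-\zeta^2$.

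On each half-line the measure $F_\eps^p\,dx$ becomes $e^{p\eps\ell}\,d\xi$. Integrating \eqref{jensen} against it proves the inequality, with $A=2p\,h(\sigma)^{p-1}\int K\log^2|z|\,dz$. For the last assertion, divide by $\|F_\eps\|_p^p$, let $\eps\downarrow0$, and take the supremum over $\sigma$.
\end{proof}

\section{The level sets.}

Let $f\ge0$ be in $L^p$. To each level $\lambda>0$ we attach the two levels
\[
s=(1-\beta)\lambda,\qquad t=(1+\beta)\lambda,
\]
and the quantity
\[
S(\lambda)=\int_{-\infty}^0(f-t)_+\,dy+\int_0^\infty(f-s)_+\,dy .
\]
For $a\ge0$ and $r>0$ we have $\int_0^\infty p\lambda^{p-2}(a-r\lambda)_+\,d\lambda=r^{1-p}a^p/(p-1)$. Consequently
\begin{equation}\label{intS}
\frac p{2\beta}\int_0^\infty\lambda^{p-2}S(\lambda)\,d\lambda
=\frac{(1+\beta)^{1-p}\int_{-\infty}^0f^p+(1-\beta)^{1-p}\int_0^\infty f^p}{2\beta(p-1)} .
\end{equation}

\begin{lemma}\label{L4}
Suppose that the average of $f$ over an interval $(u,v)$ with midpoint $x$ exceeds $\lambda$. Then, with oriented integrals,
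\begin{equation}\label{basic}
2\beta\lambda x<\int_u^0(f-t)\,dy+\int_0^v(f-s)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The right side equals $\int_u^v(f-\lambda)\,dy+\beta\lambda(u+v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $f\ge0$. If $x>0$ and $M_0f(x)>\lambda$, then Lemma \ref{L4} applies with $u\le0<v$ and gives $2\beta\lambda x<S(\lambda)$. Hence
\[
|\{x>0:M_0f(x)>\lambda\}|\le\frac{S(\lambda)}{2\beta\lambda}.
\]
Multiplying by $p\lambda^{p-1}$ and integrating, we see that $\int_0^\infty(M_0f)^p$ is at most the right side of \eqref{intS}. Add the same estimate for $f(-\,\cdot)$. By Lemma \ref{L1} the result is $\|M_0f\|_p\le h(\tau)\|f\|_p$. Since $h(\tau)\le c_p$, Lemma \ref{L3} completes the proof.
\end{proof}

This argument also shows that
\begin{equation}\label{hc}
h(\tau)=c_p .
\end{equation}

Now let $f\in\cU\cap L^p$, translated so that its peak is at $0$. We must allow intervals with $u>0$. For $y>0$ put
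\[
H(y)=\sup_{z\le0}\frac1{y-z}\int_z^yf .
\]
This function is finite and lower semicontinuous. Since $f$ is nonincreasing on $(0,\infty)$, its average over $(0,y)$ is at least $f(y)$, and at least its average over $(z,y)$ for $0<z<y$. Thus
\begin{equation}\label{H}
H(y)\ge f(y),\qquad H(y)\ge\frac1{y-z}\int_z^yf\quad\text{for every }z<y .
\end{equation}
We introduce two corrections to $S(\lambda)$:
\begin{align*}
G(\lambda)&=\int_{\{y>0:\ f(y)\ge\lambda,\ H(y)\le t\}}(t-f)\,dy,\\
R(\lambda)&=\int_{\{y>0:\ H(y)<\lambda\}}(f-s)_+\,dy .
\end{align*}
Both integrands are nonnegative, the first by \eqref{H}. The term $G$ will pay for intervals that miss the peak. The term $R$ is a part of $S$ that no interval with average above $\lambda$ can reach.

\begin{lemma}\label{L5}
For every $\lambda>0$,
\[
2\beta\lambda\,|\{x>0:Mf(x)>\lambda\}|\le S(\lambda)-R(\lambda)+G(\lambda).
\]
\end{lemma}

\begin{proof}
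The right side is nonnegative, because $R\le S$. Let $x>0$ and $Mf(x)>\lambda$. Choose an interval $(u,v)$ with midpoint $x$ on which the average of $f$ exceeds $\lambda$. Then $v>0$. We estimate the two integrals in \eqref{basic} separately.

We claim that $H(y)\ge\lambda$ for $0<y\le v$. If $f(y)\ge\lambda$, this follows from \eqref{H}. Otherwise $f<\lambda$ on $[y,v]$. This forces $u<y$, and the average of $f$ over $(u,y)$ exceeds $\lambda$, so \eqref{H} applies again. Hence the set defining $R(\lambda)$ lies in $(v,\infty)$, and
\begin{equation}\label{right}
\int_0^v(f-s)\,dy\le\int_0^\infty(f-s)_+\,dy-R(\lambda).
\end{equation}

Next we show that
\begin{equation}\label{left}
\int_u^0(f-t)\,dy\le\int_{-\infty}^0(f-t)_+\,dy+G(\lambda).
\end{equation}
This is clear if $u\le0$. Suppose $u>0$, so that the left side is $\int_0^u(t-f)$. Since $f>\lambda$ somewhere in $(u,v)$, we have $f\ge\lambda$ on $(0,u]$. Let
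\[
y_0=\sup\big(\{0\}\cup\{y\in(0,u]:H(y)>t\}\big).
\]
If $H(y)>t$, there is $z\le0$ with $\int_z^y(f-t)>0$, and so
\[
\int_0^y(t-f)<\int_z^0(f-t)\le\int_{-\infty}^0(f-t)_+ .
\]
By continuity of the integral, $\int_0^{y_0}(t-f)\le\int_{-\infty}^0(f-t)_+$. The interval $(y_0,u]$ lies in the set defining $G(\lambda)$, so $\int_{y_0}^u(t-f)\le G(\lambda)$. Adding these two inequalities gives \eqref{left}.

By \eqref{basic}, \eqref{right} and \eqref{left}, every $x>0$ with $Mf(x)>\lambda$ satisfies $2\beta\lambda x<S(\lambda)-R(\lambda)+G(\lambda)$. The lemma follows.
\end{proof}

\section{The main estimate.}

At a given level, $G$ may be larger than $R$. However, a point $y$ that contributes to $G$ at levels below $f(y)$ also contributes to $R$ at levels above $H(y)$. We therefore integrate in $\lambda$ first, with $y$ fixed.

Points with $f(y)=0$ contribute to neither term. If $f(y)>0$, put $\rho(y)=H(y)/f(y)\ge1$. In $G$ we substitute $\lambda=f(y)\mu/(1+\beta)$. The conditions on $\lambda$ become $\rho(y)\le\mu\le1+\beta$, and $t-f(y)=f(y)(\mu-1)$. In $R$ we substitute $\lambda=f(y)\mu$, and the condition becomes $\mu>\rho(y)$. Tonelli's theorem shows that each of $\int\lambda^{p-2}G$ and $\int\lambda^{p-2}R$ is at most a constant multiple of $\int f^p$, and that
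\begin{equation}\label{fub}
\int_0^\infty\lambda^{p-2}\big(G(\lambda)-R(\lambda)\big)\,d\lambda
=\int_{\{y>0:\ f(y)>0\}}f(y)^p\,\Omega(\rho(y))\,dy .
\end{equation}
Here
\begin{gather*}
\Omega(\rho)=\int_\rho^\infty\mu^{p-2}\omega(\mu)\,d\mu,\\
\omega(\mu)=k(\mu-1)\,\chi_{[1,1+\beta]}(\mu)-\big(1-(1-\beta)\mu\big)_+ .
\end{gather*}
The problem is now reduced to an inequality in one variable.

\begin{lemma}\label{L6}
For every $\rho\ge1$ we have $\dfrac p{2\beta}\,\Omega(\rho)\le E_p$.
\end{lemma}

\begin{proof}
If $\rho\ge1+\beta$, then $\Omega(\rho)\le0$. Let $\rho<1+\beta$. We split the integral at $1+\beta$ and use the variable $\nu=1/\mu$, for which
\[
\mu^{p-2}\omega(\mu)\,|d\mu|=\mu^{p+1}\,\frac{\omega(\mu)}\mu\,|d\nu| .
\]
Since $1+\beta<1/(1-\beta)$, on $[1,1+\beta]$ we have $\omega(\mu)/\mu=1-\beta+k-(1+k)\nu$. At $\nu=1/(1+\beta)$ this equals $\beta(k-\beta)/(1+\beta)$. Hence
\begin{align*}
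\int_\rho^{1+\beta}\mu^{p-2}\omega(\mu)\,d\mu
&\le(1+\beta)^{p+1}\int_{1/(1+\beta)}^\infty\big(1-\beta+k-(1+k)\nu\big)_+\,d\nu\\
&=\frac{\beta^2(k-\beta)_+^2}{2k(1+k)} .
\end{align*}
For $\mu>1+\beta$ we have $\omega(\mu)/\mu=-(\nu-1+\beta)_+$. Hence
\[
\int_{1+\beta}^\infty\mu^{p-2}\omega(\mu)\,d\mu
\le-(1+\beta)^{p+1}\int_{1-\beta}^{1/(1+\beta)}(\nu-1+\beta)\,d\nu
=-\frac{\beta^4}{2k}.
\]
If $k\le\beta$, the sum of these two bounds is negative. If $k>\beta$, it equals
\[
\frac{\beta^2\big[(k-\beta)^2-\beta^2(1+k)\big]}{2k(1+k)}
=\frac{\beta^2(k-2\beta-\beta^2)}{2(1+k)} .
\]
Multiply by $p/(2\beta)$ and compare with \eqref{par}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L5},
\[
\int_0^\infty(Mf)^p\,dx\le\frac p{2\beta}\int_0^\infty\lambda^{p-2}\big(S(\lambda)-R(\lambda)+G(\lambda)\big)\,d\lambda .
\]
By \eqref{intS}, \eqref{fub} and Lemma \ref{L6}, the right side is at most
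\[
\frac{(1+\beta)^{1-p}\int_{-\infty}^0f^p+(1-\beta)^{1-p}\int_0^\infty f^p}{2\beta(p-1)}
+E_p\int_0^\infty f^p .
\]
Add the same estimate for the unimodal function $f(-\,\cdot)$, and use Lemma \ref{L1} and \eqref{hc}. Together with Lemma \ref{L3}, this gives
\begin{equation}\label{final}
c_p^p\le C(p)^p\le c_p^p+E_p,\qquad1<p<\infty .
\end{equation}
For $p\le6$, Lemma \ref{L2} gives $E_p=0$, so $C(p)=c_p$. For $p>6$ it gives $C(p)^p<c_p^p+\frac1{14}$. Since $c_p^p>\frac32$, it also gives
\[
\frac{C(p)}{c_p}\le1+\frac{E_p}{p\,c_p^p}<1+\frac1{360}<1.003 .\qedhere
\]
\end{proof}

\begin{remark}
For large $p$, a better estimate of $\Omega$ would not remove the error in \eqref{final}. As $p\to\infty$, the number $\tau$ tends to the root $\tau_\infty=1.199\ldots$ of $r\tanh r=1$, and
\[
p^2\,\Omega\Big(1+\frac1p\Big)\longrightarrow
\int_1^{\tau_\infty}e^w\big((1+e^{-\tau_\infty})w-\tau_\infty\big)\,dw>0 .
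\]
So $\Omega$ does take positive values when $p$ is large. This limits the method, but it does not show that $C(p)>c_p$.
\end{remark}

\section{A second peak.}

We prove Theorem \ref{T3} by placing a narrow spike on one side of $F_\eps$. Let $p\ge2$, and write $T=T_\tau$ and $c=c_p$. By \eqref{hc}, $TF_0=cF_0$. For $0<\alpha<1/p$ and $0<\eta<1/(2+2\tau)$, put
\[
\psi(x)=\Big(\Big|\frac{x-1}\eta\Big|^{-\alpha}-1\Big)_+,\qquad
I=[1-\eta,1+\eta],\qquad f_\eps=F_\eps+\psi .
\]
The function $\psi$ is peak-shaped, belongs to $L^p$, and vanishes off $I$. We shall choose first $\alpha$, then $\eta$, and then $\eps$. Define
\[
Q=\int_I\big[(Mf_0)^p-c^pf_0^p\big]\,dx+pc^{p-1}\int_{\R\setminus I}F_0^{p-1}\,T\psi\,dx .
\]

\begin{lemma}\label{L7}
The parameters $\alpha$ and $\eta$ can be chosen so that $Q>0$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and let $\eta\to0$. For $|y|\le1+\tau$ we have
\[
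f_0(1+\eta y)\ge\theta\,|y|^{-\alpha},\qquad\text{where }\theta=(1+(1+\tau)\eta)^{-1/p}\to1 .
\]
For $0<|y|<1$, the average of radius $\tau\eta|y|$ about $1+\eta y$ therefore gives
\[
Mf_0(1+\eta y)\ge\theta\,\kappa(\alpha)|y|^{-\alpha},\qquad
\kappa(\alpha)=\frac{(\tau+1)^{1-\alpha}+(\tau-1)^{1-\alpha}}{2\tau(1-\alpha)} .
\]
By dominated convergence, $(2\eta)^{-1}\int_If_0^p\to1/(1-\alpha p)$.

For the second term of $Q$, the substitution $x\mapsto x/z$ in the definition of $T$ gives
\[
\int_\R F_0^{p-1}\,T\psi\,dx=c\int_\R F_0^{p-1}\psi\,dx
=2\eta c\,\frac\alpha{1-\alpha}+o(\eta).
\]
On $I$ we have $T\psi=O(\|\psi\|_1)=O(\eta)$, so removing $I$ changes this integral by $O(\eta^2)$. Altogether,
\begin{equation}\label{Q}
\liminf_{\eta\to0}\frac Q{2\eta}\ge
\frac{\kappa(\alpha)^p-c^p}{1-\alpha p}+c^p\,\frac{\alpha p}{1-\alpha}.
\end{equation}
Since $\kappa(1/p)=c$, as $\alpha\uparrow1/p$ the right side of \eqref{Q} tends to
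\[
c^p\big(p'-(\log\kappa)'(1/p)\big)
=c^p\,\frac{(\tau+1)^{1/p'}\log(\tau+1)+(\tau-1)^{1/p'}\log(\tau-1)}
{(\tau+1)^{1/p'}+(\tau-1)^{1/p'}} .
\]
We have $\tau>1$, $p'\le2$ and $\min_{r>0}r^{1/p'}\log r=-p'/e$. So the numerator exceeds $\sqrt2\log2-2/e>0$. Choose $\alpha$ so that the right side of \eqref{Q} is positive, and then take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\alpha$ and $\eta$ as in Lemma \ref{L7}. Off $I$ we have $f_\eps=F_\eps$ and
\[
(Mf_\eps)^p\ge(TF_\eps+T\psi)^p\ge(TF_\eps)^p+p(TF_\eps)^{p-1}T\psi .
\]
By Lemma \ref{L3}, for $0<\eps<1/p$,
\begin{align*}
\|Mf_\eps\|_p^p-c^p\|f_\eps\|_p^p\ \ge\ &-A\eps+\int_I\big[(Mf_\eps)^p-c^pf_\eps^p\big]
-\int_I\big[(TF_\eps)^p-c^pF_\eps^p\big]\\
&+p\int_{\R\setminus I}(TF_\eps)^{p-1}T\psi .
\end{align*}
As $\eps\downarrow0$, the functions $F_\eps$, $TF_\eps$, $f_\eps$ and $Mf_\eps$ increase to $F_0$, $cF_0$, $f_0$ and $Mf_0$. Both $F_0^p$ and $f_0^p$ are integrable on $I$. By monotone convergence, the right side tends to $Q>0$. Hence $\|Mf_\eps\|_p>c_p\|f_\eps\|_p$ for all small $\eps>0$, and $f_\eps=F_\eps+\psi$ is the sum of two peak-shaped functions.
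\end{proof}

\end{document}
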